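# Ham-sandwich cuts for abstract order types in every dimension, and faster cuts in ℝ³

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A *d-dimensional abstract order type* is an acyclic uniform oriented matroid of rank $d+1$ on a set $E$ of $n$ elements. It is accessed through *sidedness queries*, which return the orientation $\chi$ of a $(d+1)$-tuple. Point sets in general position in $\mathbb R^d$ are the realizable examples.

Let $E$ be partitioned into nonempty colour classes $E_1,\dots,E_d$. A *ham-sandwich cut* is a $d$-tuple $B$ such that, in each class, at most half the elements have $\chi(B,e)=+1$ and at most half have $\chi(B,e)=-1$. The dimension is fixed, and $\tilde O$ hides powers of $\log n$.

**Previous results.** Felsner and Pilz [FP] find a cut of a planar abstract order type in optimal linear time. For $d\ge3$ I know of no such algorithm beyond exhaustive search of the arrangement. Borzechowski et al. [BHHSW] prove existence results for well-separated oriented matroids.

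With coordinates, Lo, Matoušek and Steiger [LMS] reduce the problem to constructing a level in dimension $d-1$, and obtain time $O(n^{d-1-a_d})$ with $a_d>0$. In $\mathbb R^3$ this gives $O(n^{4/3})$ by Dey's bound [D]; see [CCZ]. A recent preprint [O] lowers Dey's exponent, and hence this running time exponent, by an unspecified positive constant. The reduction uses vertical hyperplanes. These are unavailable in oriented matroids, where even two points need not lie on an extending pseudoplane [R].

**New results.** First, the Felsner–Pilz theorem extends to all dimensions, with a bound of the form previously known only with coordinates.

**Theorem 1.** For every $d\ge3$ there is $\varepsilon_d>0$ such that a ham-sandwich cut of a $d$-dimensional abstract order type can be found, using only sidedness queries, in expected time $O(n^{d-1-\varepsilon_d})$. For $d=3$ the expected time is $\tilde O(n^{3/2})$.

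Second, the same tools improve the algorithm with coordinates.

**Theorem 2.** A ham-sandwich cut of $n$ points in general position in $\mathbb R^3$ can be found on a real RAM in expected time $\tilde O(n^{48/37})=O(n^{1.298})$. More generally, suppose levels of $m$ lines have $O(m^\alpha)$ vertices, where $5/4<\alpha\le4/3$. Then the expected time is $\tilde O(n^{12\alpha/(4\alpha+7)})$.

The last exponent is strictly below the exponent $\alpha$ given by [LMS]. Both theorems use the following bounds. The *score* of a $d$-tuple $B$ is $\sum_e\chi(B,e)$.

**Theorem 3.** (a) For every $d\ge3$ there is $\varepsilon>0$ such that an abstract order type has $O(n^{d-\varepsilon})$ tuples of any given score.

(b) For $d=3$, the number of triples whose score lies in a given set of $w$ integers is $O(n^{5/2}w^{1/2})$.

For point sets, (a) is due to [ABFK, ŽV], and (b) with $w=1$ is due to Sharir, Smorodinsky and Tardos [SST], whose argument we adapt. For pseudoplanes the previous bounds were $O(n^{2.997})$ [C] and, under an extra hypothesis on projections, $O(n^{8/3})$ [SZ].

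Unlike the algorithm of [FP], ours are randomized, and $\varepsilon_d$ is not made explicit for $d\ge4$. A proposed cut can be checked in linear time. By restarting, it therefore suffices to succeed within the time bound with constant probability.

## 2. Preliminaries

We use the following standard facts; see [BLSWZ] unless stated otherwise.

**(O1)** The elements are represented by centrally symmetric pseudospheres in $\mathbb S^d$. A point $x$ has a sign vector $(x_e)_{e\in E}$ with zero set $z(x)$. Every $R\subseteq E$ with $|R|>d$ defines a regular cell complex $\mathcal A(R)$. A face with $j$ zeros has dimension $d-j$, and replacing some of its zeros by arbitrary signs ("filling" them) gives the faces incident to it. Any $d-1$ pseudospheres meet in a circle. A $d$-tuple $B$ determines two vertices, with sign vectors $\pm\chi(B,\cdot)$. Faces are relatively open, and $d$-faces are called *cells*. Acyclicity means that there is an all-positive cell.

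**(O2)** Any two cells are joined by a path of adjacent cells that crosses each separating pseudosphere once and no others. The same holds within any intersection of pseudospheres.

**(O3)** A nonempty intersection of a closed face with closed sides of pseudospheres is a ball. It contains no antipodal pair.

**(O4)** Fix a $(d+1)$-set $B_0$ and a closed cell $\Delta$ of $\mathcal A(B_0)$. The arcs in which the circles meet $\Delta$ can be directed so that, for every $R\supseteq B_0$, each closed face of $\mathcal A(R)$ in $\Delta$ has exactly one sink. (This is oriented matroid programming with a generic objective and a generic element at infinity that is positive on $\Delta$.)

**(O5)** In an arrangement of $m$ pseudospheres, the cells with a facet on a given one have $O(m^{d-1})$ vertices in total. This is the zone theorem for pseudohyperplanes [ESS].

**(O6)** A uniform rank-3 oriented matroid can be drawn as points on $\mathbb S^2$, with a centrally symmetric pseudocircle through each pair. Any two of these circles cross in one antipodal pair, and the orientation of a triple is given by sides.

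Define
$$S(x)=\sum_e x_e,\qquad \operatorname{dist}(x,y)=|\{e:x_e\ne y_e\}|.$$
Then $|S(x)-S(y)|\le2\operatorname{dist}(x,y)$. An unqualified "vertex" is a vertex of $\mathcal A(E)$. Let $\lambda(m)$ be the maximum number of vertices with a common score in an acyclic arrangement of $m$ elements, and put $\lambda(d)=2$.

The next lemma follows Clarkson–Shor [CS] and Welzl [W].

**Lemma 4.** Let $d\ge3$ and $n\ge2d$.

(a) For $t\ge1$, there are $O(n^{d-2}t^2)$ vertices within distance $t$ of any point.

(b) For $d\le t\le n$, there are $\Omega(t^d)$ vertices within distance $t$ of any cell.

*Proof.* (a) A cell of $m$ pseudospheres has $O(m^{d-3})$ three-dimensional faces, each with $O(m)$ vertices by Euler's formula. We may assume that the point is in a cell and that $2\le t\le n$. Sample the elements with probability $1/t$. Each vertex in question is a vertex of the sample cell containing the point with probability $\Omega(t^{-d})$. That cell has $O((n/t)^{d-2})$ vertices in expectation.

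(b) Put $k=\lfloor t/d\rfloor$. Walk towards the antipodal cell by (O2), and stop on one of the first $k$ pseudospheres crossed. Repeat within that pseudosphere, for $d$ rounds in all. The $k^d$ sequences of choices give at least $k^d/d!$ vertices. ∎

Cells cannot be triangulated by straight simplices, so we use a substitute. Let $\sigma$ be a cell of $\mathcal A(R)$, and choose a vertex $v_f$ of each closed face $f$ of $\bar\sigma$. For a chain of faces $\tau=(f_0\subset\dots\subset f_k)$, let $K(\tau)$ be the set of elements of $E$ at which $v_{f_0},\dots,v_{f_k}$ are neither all positive nor all negative. Then
$$|K(\tau)|\le d+\sum_i\operatorname{dist}(v_{f_0},v_{f_i}).\tag{1}$$
Maximal chains are called *flags*. Each vertex of $\mathcal A(R)$ begins $O(1)$ flags.

**Lemma 5.** The number of vertices of score $s$ in $\bar\sigma$ is at most $\sum\lambda(|K(\tau)|)$, summed over the flags with $|S(v_{f_0})-s|\le2|K(\tau)|$.

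*Proof.* Let $C(\tau)$ be the set of points of $f_k$ that agree in sign with $v_{f_0}$ outside $K(\tau)$. By (O3), it is a ball with part of its boundary removed, so it is contractible. Also $\tau'\subseteq\tau$ implies $C(\tau')\subseteq C(\tau)$.

Chains are the simplices of the barycentric subdivision of $\bar\sigma$. By induction on skeleta, there is a continuous map $\bar\sigma\to\bar\sigma$ sending each simplex $\tau$ into $C(\tau)$. It maps every closed face into itself, so it has degree one and is onto.

Thus each vertex lies in $C(\tau)$ for some flag. It is then a vertex of the arrangement of $K(\tau)$, and the other elements contribute the same amount to its score as to $S(v_{f_0})$. ∎

## 3. A parity principle

Delete one element from each class of even size. A cut of what remains is a cut of the input, so assume all classes are odd and $n$ is large. Put $F_i(x)=\sum_{e\in E_i}x_e$ and $F=(F_1,\dots,F_d)$.

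The value $F_i(x)$ is even exactly when $x$ has an odd number of zeros in $E_i$. So a point with $F=0$ is a vertex and gives a ham-sandwich cut. We call these vertices *cuts*.

Let $H$ be the graph of those edges of $\mathcal A(E)$ on which
$$F=(0,\dots,0,k+1,-k)\quad\text{for some integer }k\ge0.$$
Its edges have score 1, so their endpoints have score 0 or 2.

**Lemma 6.** (a) The number of antipodal pairs of cuts is odd.

(b) The vertices of odd degree in $H$ are exactly the cuts.

*Proof.* (a) Allow uncoloured elements, and let $\Gamma$ consist of the edges with $F_1=\dots=F_{d-1}=0$. Such an edge has one zero in each of the first $d-1$ classes, and an endpoint has one further zero.

If the further zero is outside these classes, its two fillings give the edges of $\Gamma$ at that endpoint. If it is in class $i<d$, then $F_i=\pm1$ there, and the edges of $\Gamma$ arise by filling either zero of that class with $\mp1$. Hence $\Gamma$ is a centrally symmetric disjoint union of cycles.

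Along a cycle, $F_d$ is odd on edges and changes sign exactly at cuts. A cycle different from its antipode contains an even number of cuts. A self-antipodal cycle contains an odd number on each half. So the parity in question is that of the number of self-antipodal cycles, which does not depend on $E_d$. We may therefore shrink $E_d$ to a singleton, and by symmetry do so for every class. Then there is exactly one pair of cuts.

(b) Define $H'$ like $H$, but allow all $k\in\mathbb Z$. Its edges are those with sums $0,\dots,0,1$ on the groups $E_1,\dots,E_{d-2},E_{d-1}\cup E_d$. They have one zero in each group. At an endpoint, one group has two zeros and its sum is off by one. So exactly two edges of $H'$ meet there.

These two edges have the same $k$ unless the two zeros have colours $d-1$ and $d$. In that case $(F_{d-1},F_d)$ at the vertex is either $(2j,-2j)$, with edges $k=2j-1,2j$, or $(2j+2,-2j)$, with edges $k=2j,2j+1$. Exactly one edge has $k\ge0$ precisely when $F=0$. ∎

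## 4. Proof of Theorem 3

### 4.1 Every dimension

**Lemma 7.** For each $\eta>0$ there is $\delta>0$ such that, for large $n$ and every $s$, at most $\eta n^d$ vertices satisfy $|S-s|\le\delta n$.

*Proof.* Fix an integer $L$, put $\delta=8^{-L-1}$, and consider the scales $t=8^i\lceil\delta n\rceil$ for $0\le i<L$. Among the cells with $|S-s|\le2\delta n$, choose a maximal set $P_t$ with pairwise distances greater than $8t$.

Move each member of $P_t$ by $3t$ steps towards the all-positive or all-negative cell, whichever is farther, using (O2). Its score changes by exactly $\pm6t$. The balls of radius $t$ about the moved cells are disjoint. Each contains $\Omega(t^d)$ vertices, all with $2t\le|S-s|\le10t$. These ranges are disjoint for different scales. Hence $\sum_t|P_t|t^d=O(n^d)$, and some scale satisfies $|P_t|t^d=O(n^d/L)$.

Summing (O5) shows that, for $m$ pseudospheres,
$$\sum_\sigma \#\text{facets}(\sigma)\cdot\#\text{vertices}(\sigma)=O(m^d).$$
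So any $k$ cells have $O(kq^d+m^d/q)$ vertices, for every $q\ge1$.

Sample the elements with probability $1/t$. Each vertex to be counted is within distance $9t$ of a member of $P_t$. With probability $\Omega(t^{-d})$ it is a vertex of the sample cell containing that member. The count is therefore
$$O\big(t^d(|P_t|q^d+(n/t)^d/q)\big)=O\big(n^d(q^d/L+1/q)\big).$$
Choose $q$ large, and then $L$ large. ∎

*Proof of Theorem 3(a).* Here implied constants and $C$ depend only on $d$. Take a small $\eta$, the corresponding $\delta$, and then a large constant $r$. Let $n$ be large and $p=r/n$. Let $R$ consist of $B_0$ and a sample taken with probability $p$. Apply Lemma 5 to all cells of $\mathcal A(R)$, with $v_f$ the sink from (O4).

Call $(\Delta,u,v)$ *alive* if $u$ is the sink, and $v$ a vertex, of a closed face of $\mathcal A(R)$ in $\Delta$. There are $O(|R|^d)$ alive triples. Being a sink depends only on the directions of the edges at $u$. So a triple that is alive for some sample is alive exactly when $R$ contains $z(u)\cup z(v)$ and none of the $b$ elements at which $u$ and $v$ have opposite signs.

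This event has probability $p^a(1-p)^b$ with $a\le2d$, and $\operatorname{dist}(u,v)\le b+2d$. Since $(1-p)e^{p/2}\le1-p/2$, comparison with a sample of rate $p/2$ gives
$$\mathbb E\sum_{\text{alive}}e^{pb/2}\le4^d\sum(p/2)^a(1-p/2)^b=O(r^d).$$
Put $\kappa_\tau=|K(\tau)|/n$. Each alive triple occurs in $O(1)$ flags, so (1) yields $\mathbb E\sum_\tau\kappa_\tau^{2d}=O(r^{-d})$.

By Lemma 7, the expected number of vertices of $\mathcal A(R)$ with $|S-s|\le\delta n$ is at most $\eta r^d+O(r^{d-1})$. By Markov's inequality, for some $R$ we have $\sum\kappa_\tau^{2d}\le Cr^{-d}$, and at most $m=C\eta r^d$ flags begin at such vertices.

For large $r$, the first bound gives $\kappa_\tau\le\delta/2$ for all flags. So only those $m$ flags can occur in Lemma 5. Summing over them, Cauchy–Schwarz gives $\sum\kappa_\tau^d\le C\sqrt\eta\le1/2$. By Hölder's inequality,
$$\sum\kappa_\tau^{d-\varepsilon}\le m^{\varepsilon/d}\,2^{-(1-\varepsilon/d)}\le1$$
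for a sufficiently small constant $\varepsilon>0$. Lemma 5 and induction on $n$ now give $\lambda(n)=O(n^{d-\varepsilon})$. ∎

### 4.2 Dimension three

Call a cyclically ordered triple a *triangle* if its score is one of the $w$ given values. Let $t$ be the number of triangles, and $t_p$ the number containing the element $p$. Draw the contraction by $p$ using (O6), and draw each triangle $(p,a,b)$ as the short directed arc $a\to b$. Let $x,y$ be the zeros of an edge of the all-positive cell.

**Alternation.** Rotate a directed circle counterclockwise about a point $q$ of the drawing. The number of points on its left minus the number on its right falls by 2 at each *outgoing* position $q\to b$. It rises by 2 at each *incoming* position $a\to q$. Its value at such a position is the score of the corresponding triple. Hence, for each fixed score, incoming and outgoing positions alternate.

Start the rotation at the circle $qa$. During the first half-turn, outgoing positions come from points to the left of $qa$, and incoming ones from points to its right. During the second half-turn the roles are reversed. Therefore:

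(∗) Among the triangles on $\{p,q,e\}$ with $e\neq a$, the numbers with $\chi(p,q,a,e)=+1$ and $-1$ differ by at most $2w$.

**Few crossings.** Let $L(a,b)=L(b,a)$ count the triangles $c_1c_2c_3$ avoiding $a,b$ whose three elements have the same sign in the circuit on $\{a,b,c_1,c_2,c_3\}$. Equivalently, in the drawing for $a$, the spherical triangle $c_1c_2c_3$ contains $b$ or $-b$.

In that drawing, move a point along the arc from $b$ to another element $b'$. Ignore the $O(n^2)$ triangles using $b$ or $b'$. The point and its antipode each cross any arc $c_1c_2$ at most once. By (∗), each crossing changes the count by $O(w)$. Thus $|L(a,b)-L(a,b')|=O(wn^2)$.

Orthogonality of circuits and covectors gives $L(x,y)=0$. Two replacements then give $L(a,b)=O(wn^2)$ for all pairs.

Let $X_p$ count the crossing pairs of arcs with four distinct endpoints in the drawing for $p$. If $ab$ crosses $c_1c_2$, then in the circuit on $\{p,a,b,c_1,c_2\}$ the elements $a,b$ have one sign and $c_1,c_2$ have the other. Say $p$ agrees with $c_1,c_2$. Then the triangle on $\{p,c_1,c_2\}$ is counted by $L(a,b)$. Consequently
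$$\sum_pX_p=O\Big(\sum_{a,b}L(a,b)\Big)=O(wn^4).\tag{2}$$

**Many crossings.** The contraction by $x,y$ is acyclic of rank 2, so it linearly orders the other elements. In the drawing for $p\ne x,y$, call the circle $xy$ the *equator*, with the elements after $p$ in the upper hemisphere. A triangle avoiding $x,y$ gives an arc crossing the equator in the drawing for its middle element. Reversing the order if necessary, at least half of these arcs cross upwards.

At each point $q$ of the open upper hemisphere, link every incoming arc to the next outgoing arc of the same score. Starting from each arc that crosses upwards, follow the links until the path leaves the open upper hemisphere. The resulting paths share no directed arcs. Discard the $O(n)$ paths ending at $x$ or $y$, and let $m_p$ paths remain. Then
$$\sum_pm_p\ge t/2-O(n^2).\tag{3}$$

The *heading* of a directed circle is the point where it crosses the equator downwards. During a rotation about $q$, the heading moves once around the equator. Assign to each link the closed interval it sweeps. For fixed $q$ and fixed score these intervals are disjoint.

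For a path, let $J$ be the union of the intervals of its links. It is connected. If the path enters the hemisphere at $\xi$ and leaves at $\xi'$, then $J$ contains $-\xi$ and $\xi'$. Each point of the equator lies in at most $nw$ of the sets $J$. Of two intersecting intervals, one contains the initial point of the other. So only $O(nwm_p)$ pairs of paths have $J\cap(J'\cup-J')\ne\emptyset$.

For any other pair, $J,-J,J',-J'$ are pairwise disjoint. Indeed, an interval that meets its antipode covers the equator together with it. So the endpoints of the two paths interleave on the equator, and the paths intersect. Only $O(nt_p)$ pairs of arcs share an endpoint, and $m_p\le t_p$. Hence
$$m_p^2=O(X_p+nwt_p).$$
By (2) and $t=O(n^3)$, we get $\sum m_p^2=O(wn^4)$. Cauchy–Schwarz and (3) give $t=O(n^{5/2}w^{1/2})$. ∎

## 5. Proof of Theorem 1

### 5.1 Refining faces

We refine lazily, in the spirit of [ABMS]. Order $E$ randomly, and let $R_i$ consist of the first $r_i=\min(n,2^i(d+1))$ elements. Put $p_i=r_i/n$ and $w_i=C\log n/p_i$, with $C$ a large constant. With probability at least $1-n^{-10d}$, the following holds for all $i$.

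**(N)** Two points of a closed face of $\mathcal A(R_i)$ have distance at most $w_i$, and differ on $O(\log n)$ elements of $R_{i+1}$.

Indeed, such points have opposite signs on no element of $R_i$. A given set of $k$ elements misses $R_i$ with probability at most $e^{-p_ik}$. Take a union bound over pairs of faces. For the second claim, view $R_i$ as a random subset of $R_{i+1}$.

The *record* of a face $f$ of $\mathcal A(R_i)$ consists of:

- the graph of $\bar f$, with each vertex named by an ordered $d$-tuple;
- a base vertex $o$, the value $F(o)$, and the filling of $z(o)$ that gives $f$;
- for each vertex $v$, the list $D(v)=\{e\in E:v_e\ne o_e\}$.

Any sign $v_e$ costs one query, so $F(v)$ costs $O(w_i)$ time. The records for $\mathcal A(R_0)$ take $O(n)$ time.

**Lemma 8.** Assume (N). From the record of a face $f$ of $\mathcal A(R_i)$, one can compute the records and incidences of all faces of $\mathcal A(R_{i+1})$ in $\bar f$ in time $\tilde O(w_i\nu)$. Here $\nu$ is the number of vertices of $\mathcal A(R_{i+1})$ in $\bar f$.

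*Proof.* Insert the elements of $R_{i+1}\setminus R_i$ in order, maintaining the graph inside $\bar f$. Every element crossing an edge $uv$ belongs to $D(u)\cup D(v)$. When an edge is created, put it in a priority queue under the first new element that crosses it. Elements crossing no edge are skipped.

When $h$ is inserted, the new vertices are its crossings with current edges. A new vertex $x$ on $uv$ has $D(x)\subseteq D(u)\cup D(v)$, so its list costs $\tilde O(w_i)$ time.

By (O3), each circle in $h$ that meets $\bar f$ does so in a point or a path without antipodal points. Two vertices on this path can be compared by one query in the corresponding rank-2 contraction. Sort the new vertices on each such circle and join consecutive ones. In total $O(\nu)$ edges are created.

Finally, list the $O(1)$ fillings at each vertex that stay in $\bar f$. Name each resulting face by the positions and signs at which it differs from $o$ on $R_{i+1}$. Sorting these names groups the vertices and edges by face and gives the incidences. Changing the base vertex to $o'$ only requires inspecting $D(v)\cup D(o')$ for each $v$. ∎

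### 5.2 The algorithm

Put $\sigma_{-1}=\mathbb S^d$. Phase $j=0,1,\dots$ finds either a cut or a cell $\sigma_j\subseteq\sigma_{j-1}$ of $\mathcal A(R_j)$ containing an odd number of cuts.

1. Compute the faces of $\mathcal A(R_j)$ in $\bar\sigma_{j-1}$. Call those of dimension $d-1$ *walls*.
2. List the vertices of score 0 or 2 on each closed wall, by the following recursion. Discard a $(d-1)$-face of $\mathcal A(R_i)$ if $|S(o)|>2w_i+2$. Otherwise, inspect its vertices if $R_i=E$; if not, refine it and recurse on the resulting $(d-1)$-faces.
3. If a listed vertex is a cut, stop.
4. For each cell $\sigma\subseteq\sigma_{j-1}$ of $\mathcal A(R_j)$, count the pairs consisting of a listed vertex and an incident edge of $H$ contained in $\sigma$. Let $\sigma_j$ be the lexicographically first cell with an odd count.

Step 4 takes $\tilde O(1)$ time per listed vertex to obtain the counts. A contributing vertex has exactly one zero in $R_j$, and the two edges filling that zero enter the two cells incident to its wall. The names from Lemma 8 allow lexicographic comparison.

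By (N), step 2 misses no vertex of $H$ on a closed wall. By Lemma 6(b) and the handshake lemma, the count for $\sigma$ has the parity of the number of cuts in $\sigma$. If no cut is on a wall, an odd cell exists: by Lemma 6(a) for $j=0$, and by induction for $j>0$. Cells of $\mathcal A(E)$ contain no vertices, so the algorithm stops within $O(\log n)$ phases.

### 5.3 Running time

For $j>0$, apply Lemma 4(a) to $R_j$. By (N), the set $\bar\sigma_{j-1}$ contains $\tilde O(r_j^{d-2})$ vertices of $\mathcal A(R_j)$. So step 1 costs $\tilde O(w_jr_j^{d-2})=\tilde O(n^{d-2})$.

For each $i>j$, step 2 pays $\tilde O(w_i)$ for each vertex of $\mathcal A(R_i)$ that lies on a closed wall and has $|S|\le10w_i$. For such a vertex, let $l\le j$ be the least index for which it has a zero in $R_l$. It then lies in the open set $\sigma_{l-1}$.

Let $Y_{l,i}$ count the vertices in $\sigma_{l-1}$ with $|S|\le10w_i$, all zeros in $R_i$, and some zero in $R_l$. The total cost of step 2 is $\tilde O(\sum_{l<i}w_iY_{l,i})$.

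Condition on the first $r_{l-1}$ elements of the order (on nothing if $l=0$). They determine $\sigma_{l-1}$ and whether the distance bound in (N) holds for $R_{l-1}$. Suppose it does. Let $\Lambda$ be the largest number of vertices in $\sigma_{l-1}$ with a common score. No zero of these vertices has been exposed, so
$$\mathbb E[w_iY_{l,i}]=O(w_i^2\,\Lambda\,p_l\,p_i^{d-1})=\tilde O(p_l\Lambda),$$
because $d\ge3$.

For $l=0$ we have $p_0\Lambda=O(\lambda(n)/n)$, and Theorem 3 applies. For $l>0$, write $w=w_{l-1}$, so that $p_l=\tilde O(1/w)$. Theorem 3(a) and Lemma 4(a) give
$$\Lambda=O\big(\min(n^{d-\varepsilon},\,n^{d-2}w^2)\big)=O(n^{d-1-\varepsilon/2}w).$$
Thus $p_l\Lambda=\tilde O(n^{d-1-\varepsilon/2})$.

For $d=3$, the cell has $O(r_{l-1})=\tilde O(n/w)$ flags, each with $|K(\tau)|=O(w)$. Lemma 5 and Theorem 3(b) give $\Lambda=\tilde O(nw^{3/2})$. Thus $p_l\Lambda=\tilde O(n\sqrt w)=\tilde O(n^{3/2})$.

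Markov's inequality and restarting complete the proof. ∎

## 6. Proof of Theorem 2

We triangulate the sphere of directions so that few points matter over each triangle. Planar separators then locate a cut after testing only about the square root of the number of edges.

Perturb the input symbolically to be generic, which preserves its order type. Identify $\mathbb S^3$ with the functions $q\mapsto\langle u,q\rangle-z$, up to positive scaling. The input points become *planes* in this space. Away from the two *poles* $u=0$, there is a projection $\pi(u,z)=u/|u|\in\mathbb S^2$. Every sign is monotone along each fibre of $\pi$.

The *median level* consists of the points $(u,z)$ for which $z$ is the median of the values $\langle u,q\rangle$. It projects bijectively onto $\mathbb S^2$, has $|S|\le2$, and contains $H$. Lemma 6(b) gives the following.

**(P)** For a polygonal region of $\mathbb S^2$ with generic boundary, the number of cuts over it has the parity of the number of crossings of its boundary with $\pi(H)$.

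Let $r$ be a power of two with $r=\Theta(n^{4\alpha/(4\alpha+7)})$.

### 6.1 A coarse map

Put $b=\lfloor n/r^{3/2}\rfloor$. Matoušek's partition theorem [M1] divides the points, in time $O(n^{1.01})$, into classes of size $\Theta(b)$ such that any plane meets the convex hulls of $O((n/b)^{2/3})=O(r)$ classes.

List the points class by class, and divide the list into blocks of size $b$, ignoring a shorter remainder. Let $A$ contain one random point from each block. Then $|A|=\Theta(r^{3/2})$. For any $x,y\in\mathbb S^3$, both sign vectors are constant on all but $O(r)$ blocks. By Hoeffding's inequality and a union bound, with high probability all $x,y$ satisfy
$$|S(x)-bS_A(x)|+|\operatorname{dist}(x,y)-b\operatorname{dist}_A(x,y)|=O(b\sqrt{r\log n}).\tag{4}$$
The subscript means restriction to $A$. Fix such a set $A$.

Use the hierarchy of Section 5.1 on $A$, now with $p_l=r_l/|A|$, up to the index $i$ with $r_i=r$. Put $W=w_i=\Theta(\sqrt r\log n)$. By (4), $|S_A|\le W$ on the median level. Theorem 3(b) gives, for $l\le i$,
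$$\mathbb E\,\#\{\text{vertices of }\mathcal A(R_l)\text{ with }|S_A|=O(w_l)\}=O(p_l^3|A|^{5/2}w_l^{1/2})=\tilde O(r_l^{5/2}).\tag{5}$$

Call a cell of $\mathcal A(R_i)$ *active* if it has a vertex with $|S_A|\le7W$. By (N), every cell meeting $\{|S_A|\le5W\}$ is active. Closures of active cells lie in the *band* $\{|S_A|\le9W\}$, which avoids the poles.

To find the active cells, apply Lemma 8 at stage $l$ only to cells with $|S_A(o)|\le7W+2w_l$. By (5), the expected time is
$$\tilde O\Big(\sum_{l\le i}w_lr_l^{5/2}\Big)=\tilde O(r^3).$$

The next lemma uses a recurrence in the spirit of [ASS].

**Lemma 9.** The projected edges of active cells have $\tilde O(r^{5/2})$ crossings in expectation.

*Proof.* A cell $\sigma$ containing no pole has both upper and lower bounding planes. Its projection is convex and lies in a hemisphere. For an upper plane $g$ and a lower plane $h$, consider the directions over which $g$ is the unique lowest upper plane, $h$ is the unique highest lower plane, and $h$ is below $g$. They form an open convex set. If it is nonempty, call it a *base*, and call the part of $\sigma$ over it a *column*.

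Let $X_l$ count the columns of $\mathcal A(R_l)$ whose closures meet the band. Fix $R_{l+1}$, so that $R_l$ is a random half of it. A column $(\sigma,g,h)$ of $\mathcal A(R_{l+1})$ *survives* if $g,h\in R_l$. This has probability at least $3/14>1/5$. A surviving column is contained in a column of $\mathcal A(R_l)$ with the same $g,h$.

Let $\sigma'$ be the region defined by those facets of $\sigma$ that belong to $R_l$. Call a surviving column *inner* if the base of $(\sigma',g,h)$ lies in $\pi(\sigma)$. If it is not inner, this base meets the convex curve $\partial\pi(\sigma)$. The projected edges of $\sigma'$ cut that curve into $O(|\sigma|)$ pieces, where $|\sigma|$ is the number of vertices of $\sigma$. So $\sigma$ has $O(|\sigma|)$ surviving columns that are not inner.

Two inner columns $(\sigma_1,g,h)$ and $(\sigma_2,g,h)$ with $\sigma_1\neq\sigma_2$ cannot lie in the same column of a cell $\sigma''$ of $\mathcal A(R_l)$. To see this, take $u$ in the first base. The entire fibre of $\sigma''$ over $u$ lies in $\sigma_1$. But $u$ is in the base of $(\sigma'',g,h)$, hence in the base of $(\sigma_2',g,h)$, hence in $\pi(\sigma_2)$. So $\sigma_2\subseteq\sigma''$ meets the same fibre, a contradiction.

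By (N) and (5), the cells of $\mathcal A(R_{l+1})$ whose closures meet the band have expected total size $\tilde O(r_{l+1}^{5/2})$. Therefore
$$\mathbb EX_{l+1}\le5\,\mathbb EX_l+\tilde O(r_{l+1}^{5/2}).$$
Since $5<2^{5/2}$, we obtain $\mathbb EX_l=\tilde O(r_l^{5/2})$.

Let $Z$ count the fibre segments that join a point on two planes of $A$ to a point on two other planes of $A$, with both points in the band. At most $9W$ planes of $A$ cross the interior of such a segment. Take the largest $l$ with $r_l\le|A|/(40W)$. Then $r_l=\Theta(r/\log n)$.

With probability $\Omega(p_l^4)$, the set $R_l$ contains the four planes and none of those crossing the segment. In that event the segment projects to a crossing surrounded by four bases of one cell. In a fixed generic affine chart for that cell's projection, the crossing is the leftmost corner of one of these bases. Each base has one leftmost corner, so $Zp_l^4=O(\mathbb EX_l)$.

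The expected number of crossings in the lemma is at most $Zp_i^4+O(1)=\tilde O(r^{5/2})$. ∎

Overlay the projected edges of the active cells with three generic great circles, and triangulate the result symmetrically under $u\mapsto-u$. A plane sweep produces this triangulation $\mathcal T$ in expected time and size $\tilde O(r^{5/2})$.

### 6.2 Testing an arc

Preprocess each colour class for simplex range counting and reporting. This takes time $O(n^{1.01})$, and a query takes time $O(n^{0.67})$ plus the output size [M1].

**Lemma 10.** For a triangle $T\in\mathcal T$, one can find in time $\tilde O(r^{3/2}+n^{0.67}+n/r)$ a set $K$ of $\tilde O(n/r)$ points such that every other point has constant nonzero sign on the median level over $T$. The contribution of the other points to $F$ is found in the same time.

*Proof.* Sort $A$ along a generic fibre over the interior of $T$. Choose generic points $x^+,x^-$ on it with $4W\le\pm S_A(x^\pm)\le5W$. Their cells in $\mathcal A(R_i)$ are active, and $\pm S_A\ge2W$ on the respective closures.

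No projected edge of these cells meets the interior of $T$. So each cell has a single upper facet covering $T$. The median level over $T$ lies in the convex prism between these two facets.

Two corners of the prism on the same facet have $\operatorname{dist}_A\le W$. Two corners on the same fibre have $\operatorname{dist}_A=O(W)$, because signs are monotone and both lie in the band. By (4), any two of the six corners have distance $O(bW)=\tilde O(n/r)$.

Let $K$ consist of the points whose signs at the six corners are neither all positive nor all negative. A constant number of range queries reports $K$ and counts the other points by colour and sign. ∎

Rotate $\mathcal T$ by a generic infinitesimal amount, so that (P) applies. Lemma 10 remains valid because the signs outside $K$ are strict.

Along a great-circle arc in $T$, the values $\langle u,q\rangle$ can be parametrized linearly. The median level over the arc is then part of a level of $|K|$ lines. It can be traced in time $\tilde O(|K|^\alpha)$ [EW], updating $F$ in constant time at each vertex. Crossings with $\pi(H)$ occur at these vertices and are recognized from $F$. Thus we can *test* the arc, meaning find the parity of these crossings, in time
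$$\tilde O\big(r^{3/2}+n^{0.67}+(n/r)^\alpha\big).\tag{6}$$

### 6.3 Searching with separators

We use a separator search, as Friedl et al. [FISV] do for Sperner's lemma. Maintain a set $U$ of triangles, all of whose boundary edges have been tested, such that one of the following holds.

1. There is an odd number of cuts over $U$.
2. $U=-U$, and there is an odd number of antipodal pairs of cuts over $U$.

Initially $U=\mathcal T$, which satisfies condition 2 by Lemma 6(a).

By the planar separator theorem [LT], we find in linear time $O(\sqrt{|U|})$ triangles whose removal leaves components of size at most $2|U|/3$ in the dual graph. Remove them, and in case 2 remove their antipodes too. Test all edges of the removed triangles.

Call each removed triangle and each remaining component a *piece*. By (P), we know the parity of the number of cuts over each piece. If some piece is odd, continue with it.

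Otherwise we are in case 2. The pieces different from their antipodes contribute an even number of antipodal pairs. So some self-antipodal component contributes an odd number. There is only one self-antipodal component, since each gives a noncontractible loop in the projective plane, and any two such loops meet. Continue with that component.

The sizes decrease geometrically. After $O(\sqrt{|\mathcal T|})=\tilde O(r^{5/4})$ tests, we have a single triangle $T$ with an odd number of cuts over it.

### 6.4 Finishing

Let $K$ be the set from Lemma 10 for $T$, and put $m=|K|$. Every cut over $T$ is a vertex of $\mathcal A(K)$. In a generic affine chart containing $T$, maintain a slab bounded in the first coordinate whose intersection with $T$ has an odd number of cuts over it.

On each plane of $K$, the other planes cut out lines. The vertices over the slab correspond to inversions between the orders of these lines at the two sides of the slab. Counting inversions, as in randomized slope selection [M2], lets us draw a uniformly random vertex over the slab in time $O(m^2\log m)$.

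If that vertex is a cut, stop. Otherwise split the slab at it, excluding an infinitesimal neighbourhood. A constant number of arc tests identifies the odd part. With constant probability both parts have at most three quarters of the vertices. So the expected number of rounds is $O(\log m)$.

By (6), with constant probability the whole algorithm succeeds in time
$$\tilde O\Big(n^{1.01}+r^3+r^{5/4}\big(r^{3/2}+n^{0.67}+(n/r)^\alpha\big)+(n/r)^2\Big).$$
By the choice of $r$, both $r^3$ and $r^{5/4}(n/r)^\alpha$ are $\Theta(n^{12\alpha/(4\alpha+7)})$. For $\alpha>5/4$ they dominate, because $(n/r)^\alpha=\Omega(n^{35/48})$ and $(n/r)^2=\Theta(n^{14/(4\alpha+7)})$. Dey's bound $\alpha=4/3$ gives the exponent $48/37$. ∎
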